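# Addition-invariant first-order logic is regular on words and trees

Claude

*Autonomous unpublished manuscript*

## Abstract

A first-order sentence is addition-invariant if it may use an auxiliary linear order and the associated addition, but its truth does not depend on which order is chosen. Schweikardt and Segoufin (LICS 2010) characterized the regular word languages definable in this logic and left open whether it can define a non-regular language. We prove that it cannot, on words or on ranked trees, and that an equivalent automaton is computable. Consequently, on these structures addition-invariant first-order logic equals first-order logic with predicates for the size of the universe modulo a constant. We also show that on general finite structures the logic is not Gaifman local, even with radius $(\log n)^c$ for any fixed $c$.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. A *numbering* of an $n$-element structure is a bijection between its universe and $[n]$. It equips the structure with an order $<$ and a ternary addition relation $+$.

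A first-order formula using these symbols is *addition-invariant on a class* if, on each structure in the class, its truth is independent of the numbering. The logic +-inv-FO consists of the formulas that are addition-invariant on all finite structures. The logic $\mathrm{FO}_{\mathrm{card}}$ extends plain first-order logic with the statements "the size of the universe is $i$ modulo $q$". Clearly it is contained in +-inv-FO.

As usual in this subject, words carry letter predicates and the successor relation. Ranked trees carry label predicates and the $i$-th child relations.

### Previous results

- Benedikt and Segoufin [5] proved that invariant use of an order alone adds nothing to first-order logic on words and trees.
- Schweikardt and Segoufin [17] proved that a **regular** word language is definable in +-inv-FO if and only if it is definable in $\mathrm{FO}_{\mathrm{card}}$. They also proved that a definable language is regular if it is bounded, commutative, or deterministic context-free. The general case remained open.
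- Harwath and Schweikardt [10] proved that a **regular** language of ranked trees is definable in +-inv-FO if and only if it is definable in $\mathrm{FO}_{\mathrm{card}}$.
- Order-invariant formulas are Gaifman local with constant radius (Grohe and Schwentick [9]). Invariant formulas with arbitrary numerical predicates are local with polylogarithmic radius, and this is tight (Anderson, van Melkebeek, Schweikardt and Segoufin [2]). To my knowledge, it was open whether constant radius suffices when only addition is available.

See [16] for a survey.

### New results

**Theorem 1.** Let $\varphi$ be addition-invariant on the words over a finite alphabet, or on the trees over a finite ranked alphabet. Then the language defined by $\varphi$ is regular, and an automaton for it can be computed from $\varphi$.

This removes the regularity hypothesis from the characterizations in [17, 10].

**Corollary 2.** On words and on ranked trees, +-inv-FO and $\mathrm{FO}_{\mathrm{card}}$ define the same languages, and the translation is effective. Satisfiability and equivalence over these structures are decidable for sentences promised to be addition-invariant.

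A formula $\chi(x)$ is *Gaifman $f(n)$-local* if, in all sufficiently large $n$-element structures, it gives the same answer on any two elements with isomorphic neighbourhoods of radius $f(n)$.

**Theorem 3.** For every $c\ge1$ there is a formula $\chi(x)$ of +-inv-FO that is not Gaifman $(\log n)^c$-local.

Thus the upper bound of [2] is already tight for addition alone.

### Method

We adapt the strategy that Thompson, Schweikardt and Freydenberger [18] used for the concatenation logic FC. They equalize the lengths of loops by taking powers, and pass to words that consist almost entirely of repetitions of one block. They interpret these words in Presburger arithmetic with a thin extra predicate, and apply a collapse theorem of Lynch [12]. (Arguments about Presburger arithmetic also appear in [17].)

In [18], a given automaton justifies the passage to these special words. Here the existence of an automaton is what we must prove, so we justify the passage by circuit lower bounds.

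The idea of combining invariance with circuit lower bounds comes from [2], where reductions from parity yield polylogarithmic radius. We reduce from iterated permutation multiplication instead, using a commutator as in Barrington's theorem [3]. This yields *constant* radius at every pattern that occurs often, which is enough to make almost the whole input periodic.

## 2. Preliminaries

Logarithms are to base 2.

A *tree* is a finite term over a ranked alphabet. A *context* is a term with exactly one hole, and a *piece* is a tree or a context. We write $|W|$ for the number of nodes of a piece, not counting the hole. Substitution into the hole is written $C[S]$, and $u^m$ is the $m$-fold composition of a context $u$.

A *run* in a piece is an occurrence of $u^m$, where $|u|\ge1$ and $m\ge1$. The exponents of disjoint runs can be changed independently.

It suffices to prove Theorem 1 for terms. For words, or for labelled trees of bounded branching, record in each label which children are present. This recoding is first-order definable in both directions, keeps the universe, and preserves regularity.

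Until Section 7, fix a ranked alphabet $\Sigma$ and a sentence $\varphi$ that is addition-invariant on $\Sigma$-trees. Let $L$ be its language. Write $T\sim T'$ if both trees or neither belong to $L$. "For large $n$" means for all $n$ above a bound computable from $\varphi$ and any other fixed parameters.

Boolean formulas have unbounded fan-in AND and OR gates, with literals or constants at the leaves. Their size is the number of leaves. Expanding the quantifiers of $\varphi$ gives constants $c,d$ and, for every $n\ge2$, a Boolean formula $\Phi_n$ of depth at most $d$ and size at most $n^c$. It evaluates $\varphi$ from the relation tables of a structure on $[n]$. By invariance:

> If the tables describe any isomorphic copy of an $n$-node tree $T$, then $\Phi_n$ accepts exactly when $T\in L$.

We use two published lower bounds.

**Fact A** (Rossman [14], in the form stated in [15, Theorem 1.1]). There are absolute constants $\varepsilon>0$ and $k_0$ such that the following holds for $k_0\le k\le\log\log N$. Suppose a Boolean formula of depth at most $\sqrt{\log N}$, given the matrices of any permutations $g_1,\dots,g_k$ of $[N]$, decides whether $g_k\cdots g_1(0)=0$. Then its size is at least $N^{\varepsilon\log k}$.

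Earlier lower bounds for this problem are due to Ajtai [1] and to Beame, Impagliazzo and Pitassi [4].

**Fact B** (Boppana [6]). A circuit of depth $d$ and size $s$ has average sensitivity at most $(O(\log s))^{d-1}$. Here average sensitivity is the expected number of positions of a uniformly random input at which flipping the bit changes the output.

We also use two standard facts [7]: the Myhill–Nerode theorem for trees, and closure of regular tree languages under linear tree homomorphisms.

## 3. Pumping a run that fills almost the whole tree

The following collapse lemma plays the role that Lynch's theorem plays in [18]. Our extra relations are confined to a short initial segment.

**Lemma 4.** Let $\psi$ be a sentence over $<$, $+$ and relation symbols $\bar R$. One can compute $K,q\ge1$ such that, for all $h\ge1$, all relations $\bar R$ on $[h]$, and all $n\ge Kh$,
$$([n],<,+,\bar R)\models\psi\iff([n+q],<,+,\bar R)\models\psi .$$

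*Proof.* Let $\Theta$ be the theory of ordered abelian groups with additional relations $\bar R$, constants $h,\nu,\delta$, and the following axioms:

- $h>0$ and $\delta>0$;
- all entries of all tuples in $\bar R$ lie in $[0,h)$;
- for each integer $j\ge1$: $\delta$ is divisible by $j$, and $j(h+\delta)<\nu$.

Let $\psi^x$ be the relativization of $\psi$ to $[0,x)$. We claim that $\Theta\models\psi^\nu\leftrightarrow\psi^{\nu+\delta}$.

Let $G\models\Theta$ and put
$$H=\{x\in G: j|x|<\nu\text{ for all integers } j\ge1\}.$$
This is a convex subgroup containing $h$ and $\delta$, and $H\cap\mathbb Z\nu=\{0\}$. Consider the homomorphism $H\oplus\mathbb Z\nu\to\mathbb Q$ that vanishes on $H$ and sends $\nu$ to $1$. Since $\mathbb Q$ is divisible, it extends to a homomorphism $\lambda:G\to\mathbb Q$.

Every rational multiple of $\delta$ exists in $G$, is unique, and lies in $H$. So we can define
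$$\alpha(x)=x+\lambda(x)\delta .$$
This is a group automorphism, with inverse $x\mapsto x-\lambda(x)\delta$. It fixes $H$ pointwise, so it preserves $\bar R$. A positive $x\notin H$ exceeds every element of $H$, so $\alpha(x)>0$. Hence $\alpha$ preserves the order. Finally $\alpha(\nu)=\nu+\delta$, which proves the claim.

By the completeness theorem, the equivalence has a proof that uses the last group of axioms only for $j\le J$, for some $J\ge1$. We can find $J$ by enumerating proofs. Put $q=J!$ and $K=J(1+q)+1$. For $n\ge Kh$, all axioms used in that proof hold in $\mathbb Z$ with $\nu=n$ and $\delta=q$. ∎

**Lemma 5 (pumping).** For every context $u$ with $|u|\ge1$, one can compute $K,q\ge1$ such that, for all contexts $C$, trees $S$, and $m\ge K(|C|+|S|)$,
$$C[u^m[S]]\sim C[u^{m+q}[S]].$$

*Proof.* Put $p=|u|$, $h=|C|+|S|$ and $n=h+mp$. Number the nodes of $C$ and $S$ by $[h]$. Number the nodes of $u$ by $[p]$, with root $0$. For $i\in[m]$, give node $j$ of the $i$-th copy of $u$ the number $h+ip+j$.

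Let $\bar R$ record:

- the set $[h]$;
- the labels and edges within $C$ and within $S$;
- the root of $S$;
- the parent of the hole of $C$, if there is one, and the index of the hole among its children.

These are relations on $[h]$ that do not depend on $m$.

The numbered tree is definable in $([n],<,+,\bar R)$ by formulas that depend only on $u$. Indeed, $h$ and the residue of $x-h$ modulo $p$ are definable. For a node $x$ of the run, this residue determines its label and the offsets from $x$ to its children in the run. The edge entering the run, if there is one, ends at $h$. The edge leaving the run joins a fixed one of the last $p$ nodes to the root of $S$.

Substitute these definitions into $\varphi$ to get a sentence $\psi$, and take $K,q$ from Lemma 4. Since $n\ge m\ge Kh$, we may apply that lemma $p$ times. This replaces $n$ by $h+(m+q)p$. ∎

## 4. Two operations that preserve membership

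### 4.1 Transferring nodes between runs

**Lemma 6 (transfer).** Fix $B\ge1$. For large $n$ the following holds. Let $T(i,j)$ be a tree with disjoint runs $u^i$ and $v^j$, where $|u|,|v|\le B$. If $|T(i,j)|\le2n$ and $i,j\ge5B\sqrt n$, then
$$T(i,j)\sim T(i+|v|,\;j-|u|).$$

*Proof.* Put $N=\lfloor\sqrt n\rfloor$ and start from the tree $T(i-N|v|,\;j-(N+1)|u|)$. Both runs still have at least $2N+1$ copies. In each run, let *slot $t$* be the edge that leaves the $t$-th copy through its hole, for $1\le t\le2N+1$.

For each $t$ take a set of $|u||v|$ new nodes. Given $z\in\{0,1\}^{2N+1}$, use this set as follows:

- if $z_t=1$, arrange it as $u^{|v|}$ and insert it in slot $t$ of the first run;
- if $z_t=0$, arrange it as $v^{|u|}$ and insert it in slot $t$ of the second run.

The universe is independent of $z$ and has $|T(i,j)|$ elements. Each entry of the relation tables depends on at most one bit of $z$. If $z$ has $w$ ones, the resulting tree is isomorphic to
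$$T\bigl(i+(w-N)|v|,\;j-(w-N)|u|\bigr).$$

Its membership in $L$ is therefore a symmetric function of $z$, computed by a formula of depth at most $d$ and size at most $(2n)^c$. If the conclusion fails, this function takes different values at weights $N$ and $N+1$. Its average sensitivity is then at least
$$(N+1)\binom{2N+1}{N}2^{-(2N+1)}=\Omega(\sqrt N).$$
For large $n$ this contradicts Fact B. ∎

Note that a transfer does not change the size of the tree.

### 4.2 Moving loops

Fix $k\ge k_0$ with $\varepsilon\log k>3c$, and put $r=4k+4$.

A *block* is a $\Sigma$-term with zero or more holes in which all nodes have depth less than $r$ and all holes have depth exactly $r$. The root has depth $0$. Let $\Gamma$ be the finite ranked alphabet of blocks, where the rank of a block is its number of holes.

Every $\Gamma$-piece expands to a $\Sigma$-piece, and every $\Sigma$-tree is the expansion of a $\Gamma$-tree. For $\Gamma$-pieces, **the size $|W|$ and the relation $\sim$ always refer to the expansions**.

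Let $x$ be a proper ancestor of $y$ in a $\Gamma$-piece, both labelled $\gamma$. Take the subtree at $x$ and replace the subtree at $y$ by a hole. We call the resulting context $[x,y)$ a *loop of type $\gamma$*. If the piece has a hole of its own, we require that this hole is not in $[x,y)$.

A *move of type $\gamma$* cuts out such a loop, so that $y$ takes the place of $x$. It then reinserts the loop directly above a node $z$ that is labelled $\gamma$ and lies outside the loop. Moves preserve the number of occurrences of each label, and hence the size.

**Lemma 7 (moves).** For large $n$ the following holds. Let $T$ be a $\Gamma$-tree with $|T|\le2n$ in which $\gamma$ occurs at least $\sqrt n$ times. If $T'$ results from $T$ by a move of type $\gamma$, then $T\sim T'$.

*Proof.* Let $x,y,z$ be the nodes of the move. We may assume $z\ne y$, since otherwise $T'=T$. Put $N=\lceil\sqrt n\rceil-2$, and choose a set $X$ of $N+2$ nodes labelled $\gamma$ that contains $x,y,z$.

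*Step 1: a move is a 3-cycle.* For a permutation $\sigma$ of $X$, let $T^\sigma$ be the labelled graph obtained by giving each $w\in X$ the former tuple of children of $\sigma(w)$.

Let $\rho$ be the cycle $x\mapsto y\mapsto z\mapsto x$, fixing all other nodes. The move replaces each edge $(w,w')$ by $(w,\rho(w'))$. Renaming every node $w$ as $\rho^{-1}(w)$ shows that $T'\cong T^\rho$.

*Step 2: a product of permutations can be spread over the levels of a block.* For $w\in X$ and a node $p$ of the block $\gamma$, let $(w,p)$ be the corresponding node in the expansion of $T$.

Given permutations $\pi_1,\dots,\pi_r$ of $X$, modify this expansion as follows. If $p$ has depth $i-1$, give $(w,p)$ the former tuple of children of $(\pi_i(w),p)$. Keep all labels and all other edges. Call the result $A(\bar\pi)$. Every entry of its relation tables is a constant or an entry of the matrix of some $\pi_i$.

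Put $\sigma_0=\mathrm{id}$ and $\sigma_i=\pi_i\cdots\pi_1$. Define
$$f(w,p)=(\sigma_{\operatorname{depth}(p)}(w),\,p),$$
and let $f$ fix all other nodes. Then $f$ is a label-preserving bijection that fixes the root of every block. We check that it is an isomorphism from the expansion of $T^{\sigma_r}$ to $A(\bar\pi)$.

- Consider an edge inside the block of $w\in X$, from $p$ at depth $i-1$ to $p'$. Its image joins $(\sigma_{i-1}(w),p)$ to $(\sigma_i(w),p')$. This is the corresponding edge of $A(\bar\pi)$.
- Let $p$ have depth $r-1$. In the expansion of $T^{\sigma_r}$, the children of $(w,p)$ are the former children of $(\sigma_r(w),p)$. These are block roots, so $f$ fixes them. They are also the children of $f(w,p)=(\sigma_{r-1}(w),p)$ in $A(\bar\pi)$.
- An edge that starts in a block outside $X$ is the same in both structures, and $f$ fixes both its ends.

*Step 3: the reduction.* Identify $X$ with $[N]\sqcup\{a,b\}$ in such a way that $\rho=((0\ a)(0\ b))^2$. This is possible because the right side is a 3-cycle.

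Given permutations $g_1,\dots,g_k$ of $[N]$, extend them to fix $a$ and $b$, and put $g=g_k\cdots g_1$. Consider
$$\sigma=\bigl(g\,(0\ a)\,g^{-1}\,(0\ b)\bigr)^2=\bigl((g(0)\ a)(0\ b)\bigr)^2 .$$
If $g(0)=0$, then $\sigma=\rho$. Otherwise the two transpositions are disjoint and $\sigma=\mathrm{id}$.

The first expression writes $\sigma$ as a product $\pi_r\cdots\pi_1$ of $r=4k+4$ factors. Each factor is a fixed transposition, some $g_t$, or some $g_t^{-1}$. By Steps 1 and 2, $A(\bar\pi)$ is a copy of the expansion of $T'$ if $g(0)=0$, and a copy of the expansion of $T$ otherwise. In particular it is always a tree, so invariance applies.

Suppose $T\not\sim T'$. Substitute the tables of $A(\bar\pi)$ into $\Phi_{|T|}$ or its negation. We obtain a formula that decides whether $g(0)=0$. It has depth at most $d$ and, for large $n$, size at most
$$(2n)^c\le N^{3c}<N^{\varepsilon\log k}.$$
This contradicts Fact A. ∎

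## 5. Gathering a piece into runs

This section is purely combinatorial. Here we treat the hole of a piece, if present, as a leaf.

**Lemma 8.** There is a constant $B_0$, computable from $\Gamma$, with the following property. Suppose $M\ge1$ nodes of a $\Gamma$-piece are marked, including the hole if there is one. If the piece has more than $B_0M$ nodes, then it has a loop with at most $B_0$ nodes, none of them marked.

*Proof.* Let $g=|\Gamma|$ and let $\Delta\ge2$ bound the ranks in $\Gamma$. A tree of height at most $g$ has at most $D=\Delta^{g+1}$ nodes. Put $B_0=2(g+1)(1+\Delta D)$.

Suppose some subtree without marks has height at least $g$. Then some such subtree has height exactly $g$. A label repeats among the $g+1$ nodes of its longest branch, which gives the required loop. So assume that every subtree without marks has at most $D$ nodes.

Let $A$ consist of the marked nodes and their ancestors. Call a node of $A$ *special* if it is marked or has at least two children in $A$. All leaves of $A$ are marked, so there are at most $2M$ special nodes. The other nodes of $A$ form at most $2M$ paths, each ending directly above a special node.

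If one of these paths contains $g+1$ consecutive nodes, a label repeats among them. This gives a loop without marks that has at most $g(1+\Delta D)$ nodes. Otherwise $|A|\le2M(g+1)$. The whole piece then has at most $|A|(1+\Delta D)\le B_0M$ nodes, contrary to the hypothesis. ∎

**Lemma 9 (gathering).** There is a constant $B$, computable from $\Gamma$, with the following property. For every $n\ge1$, every $\Gamma$-piece $W$ can be transformed by moves into a piece $W^*$ such that:

1. the type of each move occurs at least $\sqrt n$ times in $W$;
2. $W^*$ has at most $B$ disjoint runs, each a power of a $\Gamma$-context of size at most $B$, such that the part outside these runs has size at most $B\sqrt n$.

*Proof.* Call a label *frequent* if it occurs at least $\sqrt n$ times in $W$. Mark the hole, all nodes whose label is not frequent, and one node $z_\gamma$ with each frequent label $\gamma$. The number $M$ of marks satisfies $1\le M\le|\Gamma|\sqrt n+1$.

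We maintain a piece called the *kernel*, which contains all marked nodes. The invariant is that the current piece is the kernel with a stack of loops of type $\gamma$ inserted directly above each $z_\gamma$. Initially the kernel is $W$ and the stacks are empty.

While the kernel has more than $B_0M$ nodes, take a loop $[x,y)$ in the kernel as in Lemma 8. Its type $\gamma$ is frequent because $x$ is unmarked. It contains no marked node, so no stack interrupts it in the current piece. There its hole is filled by $y$ or by the top of the stack above $y$, and in both cases by a node labelled $\gamma$. It is therefore also a loop of the current piece. Move it directly above $z_\gamma$ and delete it from the kernel. This preserves the invariant and shrinks the kernel.

At the end the kernel has at most $B_0M$ nodes. Any member of a stack can be sent to the bottom of that stack by one move. We can therefore sort each stack so that equal contexts are consecutive. Each stack is then a sequence of runs. Since there are only finitely many $\Gamma$-contexts with at most $B_0$ nodes, and blocks have bounded size, a suitable $B$ exists. ∎

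## 6. Regularity

Call two pieces *complementary* if one is a context and the other is a tree. Write $W\circ V$ for the tree they form together.

**Lemma 10 (shortening).** There is a computable $n_0$ with the following property. For every $\Gamma$-piece $W$ with $|W|\ge n_0$ there is a $\Gamma$-piece $W'$ of the same kind such that $|W'|<|W|$ and
$$W\circ V\sim W'\circ V\qquad\text{for all complementary $\Gamma$-pieces $V$ with } |V|\le|W|.$$

*Proof.* Take $B$ from Lemma 9. Choose $K,q$ that work in Lemma 5 for all contexts $u$ with $1\le|u|\le B$. For this, take the maximum of the individual constants $K$ and the product of the individual periods $q$.

Let $n=|W|$ be large, and form $W^*$ by Lemma 9. Its runs have total size at least $n/2$, so one of them, say $u^m$, has $m\ge n/(2B^2)$. Define $W'$ by replacing this run in $W^*$ by $u^{m-q}$. This definition does not depend on $V$.

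Now let $V$ be complementary with $|V|\le n$. Form $V^*$ by Lemma 9, with the same parameter $n$. All trees below have size at most $2n$. A move inside one piece is also a move in the composed tree, and its type occurs at least $\sqrt n$ times there. So Lemma 7 gives
$$W\circ V\sim W^*\circ V^*\qquad\text{and}\qquad W'\circ V\sim W'\circ V^*.$$

It remains to compare the two trees on the right. They differ only in the exponent of the distinguished run, which is $m$ in one and $m-q$ in the other. For large $n$, both exponents are at least $\theta=5B\sqrt n$.

There are fewer than $2B$ other runs. As long as one of them, say $v^j$, has $j\ge\theta$, apply Lemma 6 to both trees. This decreases $j$ by $|u|$ and increases the distinguished exponent by $|v|$. It preserves the size of each tree and its membership in $L$.

When the process stops, the two trees have the form
$$C[u^{m'}[S]]\qquad\text{and}\qquad C[u^{m'-q}[S]],$$
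with the same $C$ and $S$. Here $m'\ge m$ and
$$|C|+|S|\le2B\sqrt n+2B^2\theta=O(\sqrt n).$$
For large $n$ we have $m'-q\ge n/(2B^2)-q\ge K(|C|+|S|)$. By Lemma 5, both trees or neither belong to $L$. ∎

Lemma 10 only controls complements that are no larger than $W$. It applies to both trees and contexts, however, and this lets us remove the restriction.

**Proof of Theorem 1.** For $\Gamma$-trees, write $S_1\equiv S_2$ if $C[S_1]\sim C[S_2]$ for all $\Gamma$-contexts $C$. Say that $C$ *separates* $S_1$ and $S_2$ if $C[S_1]\not\sim C[S_2]$.

If $S_1\not\equiv S_2$, then a smallest separating context $C$ satisfies
$$|C|<\max(n_0,|S_1|,|S_2|).\tag{1}$$
Otherwise Lemma 10, applied to $C$, would give a smaller context $C'$ with $C'[S_i]\sim C[S_i]$ for $i=1,2$. Then $C'$ would also separate the two trees.

Now let $|S|\ge n_0$, and take $S'$ from Lemma 10. No context of size at most $|S|$ separates $S$ and $S'$. By (1), $S\equiv S'$. By induction on size, every $\Gamma$-tree is equivalent to one of size less than $n_0$.

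Thus $\equiv$ has finite index. By the Myhill–Nerode theorem, the $\Gamma$-trees whose expansions lie in $L$ form a regular language. Expansion is a linear tree homomorphism onto the set of $\Sigma$-trees, so $L$ is regular.

The construction is effective. Membership in $L$ is decidable, so $\equiv$ is decidable by (1). We can list representatives of all classes among the trees of size less than $n_0$ and compute the transitions between them. ∎

**Proof of Corollary 2.** A language defined in +-inv-FO is regular by Theorem 1. It is then definable in $\mathrm{FO}_{\mathrm{card}}$ by the theorems of [17] and [10] stated in the introduction. The converse inclusion is immediate.

To find an equivalent sentence, enumerate the $\mathrm{FO}_{\mathrm{card}}$ sentences, convert each to an automaton, and test it for equivalence with the automaton from Theorem 1. Satisfiability and equivalence reduce to the corresponding problems for automata. ∎

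## 7. Non-locality on general structures

The idea is to let most of the input carry its own arithmetic. A cyclic shift in the auxiliary numbering can then carry the small remaining part into that arithmetic.

**Proof of Theorem 3.** Fix an integer $a>c$ and put $e=2a+2$. The input vocabulary has unary symbols $D,U$, binary symbols $E,\prec$, and ternary symbols $\oplus,\otimes$. Let $Z$ be the complement of $D$.

Call a finite structure *arithmetical* if
$$(Z,\prec,\oplus,\otimes)\cong([m],<,+,\times)\quad\text{for some }m\ge m_0,$$
where $m_0$ is a sufficiently large constant depending on $a$. Among finite structures this is a first-order condition: one states that $\prec$ is a linear order and that the recursion equations hold.

In such a structure, identify $Z$ with $[m]$ and put $\ell=\lfloor\log m\rfloor$. We will define the query

> $Q(x)$: the structure is arithmetical, $|D|\le\ell^a$, and some $E$-path inside $D$ leads from $x$ to an element of $U$.

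*Small graphs on $Z$.* The bit predicate is definable in $([m],<,+,\times)$ [11, Section 1.2]. Hence so are $\ell$ and the extraction of bit fields from a number.

It follows that reachability is definable in every definable graph on $[\ell^{2e}]\subseteq Z$, by Nepomnjaščiĭ's argument [13]. A vertex has $O(\log\ell)$ bits, so one element of $Z$ can encode a sequence of $\lceil\sqrt\ell\rceil+1$ vertices. From a formula for "distance at most $s$" we thus get one for "distance at most $s\lceil\sqrt\ell\rceil$". Repeating this $4e$ times defines reachability.

For a definable set $Y\subseteq[\ell^e]$, we can also express $|Y|\le\ell^a$. To do so, use reachability in the graph on pairs that joins $(y,i)$ to $(y',i+1)$, where $y'$ is the next element of $Y$ after $y$.

*The formula.* Let $n$ be the size of the whole structure. For an element $t$, let $s_t(y)=y+t\bmod n$, computed in the **auxiliary** numbering. This permutation is definable from $<$ and $+$.

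Let $\chi(x)$ say that the structure is arithmetical, that $x\in D$, and that there are an element $t$ and a number $p\in Z$ with $1\le p\le\ell^e$ such that:

1. $s_t(D)\subseteq Z$;
2. the map $f(y)=s_t(y)\bmod p$, with the remainder computed in the **input** arithmetic on $Z$, is injective on $D$;
3. $|f(D)|\le\ell^a$;
4. in the image under $f$ of the graph that $E$ induces on $D$, some element of $f(U\cap D)$ is reachable from $f(x)$.

By the preceding paragraphs, these conditions are first-order.

*Invariance.* Under any numbering, $\chi(x)$ implies $Q(x)$, because $f$ is injective on $D$.

Conversely, suppose $Q(x)$ holds and fix any numbering. At most $|D|^2\le\ell^{2a}<n$ shifts send some element of $D$ into $D$. So some $t$ satisfies condition 1.

For condition 2 we use the standard hashing argument (compare [8]). The product of the positive differences between elements of $s_t(D)\subseteq[m]$ is at most $m^{\ell^{2a}}$. It therefore has at most $(\ell+1)\ell^{2a}$ prime divisors. By Chebyshev's bound there are $\Omega(\ell^{2a+2}/\log\ell)$ primes up to $\ell^e$. Since $m\ge m_0$, one of these primes divides none of the differences. Take it as $p$. Conditions 3 and 4 now follow from $Q(x)$.

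So $\chi$ defines $Q$ on every finite structure under every numbering. In particular, it is addition-invariant.

*Non-locality.* Take an arithmetical structure in which $\prec,\oplus,\otimes$ involve only elements of $Z$. Let $(D,E)$ consist of two disjoint directed paths with $s=\lfloor\ell^a/2\rfloor$ vertices each. Let $U$ contain only the last vertex of the first path.

The initial vertices of the two paths have isomorphic neighbourhoods of radius $s-2$, and exactly one of them satisfies $Q$. For large $m$ we have $n\le2m$ and $s-2>(\log n)^c$. Hence $\chi$ is not Gaifman $(\log n)^c$-local. ∎

## 8. Scope

The proof of Theorem 1 uses properties specific to addition only in Section 3. Lemmas 6 and 7 hold for invariant sentences with arbitrary numerical predicates. The theorem itself fails once multiplication is allowed, since "the length is a square" is then invariantly definable.

The proof of Lemma 7 relies on the input having only successor or child relations. We make no claim about words with their linear order in the input vocabulary, or about unranked trees.
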